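\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\oM}{\overline{M}}
\newcommand{\oF}{\overline{F}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\abf}{\mathrm{abf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Rank two jump loci by counting components]{Rank two jump loci of
quasi-projective manifolds, by counting components}
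\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a quasi-projective manifold, and let $G$ be $\SL_2(\C)$ or its
Borel subgroup. Papadima and Suciu proved that the $G$-representations of
$\pi_1(M)$ near the trivial one are all abelian or pulled back from curves
if and only if the analogous statement holds for flat connections on an
Orlik--Solomon model of $M$, and that the first cohomology jump loci then
decompose accordingly. We give a short proof: both statements amount to
the same count of non-abelian irreducible components. We also recover the
resulting irreducible decompositions. Finally, by a separate argument, we
show that the equivalent statements hold for every $M$, which answers a
question of those authors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}
\label{sect:intro}

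\subsection{Representations and their cohomology}

Throughout, $M$ is a connected, smooth, complex quasi-projective variety
with $b_1(M)>0$, and $\pi=\pi_1(M)$. The group $G$ is either $\SL_2(\C)$
or its subgroup of upper triangular matrices, and $\g$ is its Lie algebra.
We fix a rational representation $\iota\colon G\to\GL(V)$ with $V\ne0$,
and write $\theta$ for its derivative. Inside the affine variety
$\Hom(\pi,G)$ lie the \emph{characteristic varieties}
\[
\VV^i_1(\pi,\iota)=\{\rho\mid H^i(\pi,V_{\iota\rho})\ne0\},
\qquad i=0,1.
\]
In these two degrees, $\pi$ and $M$ have the same twisted cohomology. We
are interested in the germs of these varieties at the trivial
representation~$1$. The reduced analytic germ of a variety $W$ at a point
$w$ is written $W_{(w)}$, and cohomology has complex coefficients unless
others are shown.

\subsection{Flat connections and resonance}

Let $A$ be a finite-dimensional commutative differential graded algebra
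(cdga) with $A^0=\C$, so that $H^1(A)\subseteq A^1$. The \emph{flat
connections} on $A$ form the variety
\[
\F(A,\g)=\{\omega\in A^1\otimes\g\mid
d\omega+\tfrac12[\omega,\omega]=0\}.
\]
A flat connection $\omega=\sum u_k\otimes x_k$ defines a differential on
$A\otimes V$ by
$d_\omega(u\otimes v)=du\otimes v+\sum u_ku\otimes\theta(x_k)v$.
The \emph{resonance varieties} are
$\RR^i_1(A,\theta)=\{\omega\mid H^i(A\otimes V,d_\omega)\ne0\}$.
We also need the closed cones
\begin{align*}
\F^1(A,\g)&=\{a\otimes x\mid a\in H^1(A),\ x\in\g\},\\
\Pi(A,\theta)&=\{a\otimes x\mid a\in H^1(A),\ x\in\g,\ \det\theta(x)=0\}.
\end{align*}
The rank one loci $\VV^1_1(\pi)\subseteq\Hom(\pi,\C^\times)$ and
$\RR^1_1(A)\subseteq H^1(A)$ are defined in the same way, the latter by
means of $d_au=du+au$.

\subsection{Admissible maps}

A regular surjection $f\colon M\to M_f$ onto a smooth curve is
\emph{admissible} if its general fiber is connected. It then induces a
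surjection $f_\sharp\colon\pi\to\pi_f=\pi_1(M_f)$. Up to isomorphism of
the target, the admissible maps with $\chi(M_f)<0$ form a finite set
$\cE(M)$, by Arapura \cite{Ar}.

Let $\oM$ be a smooth projective compactification of $M$ whose boundary
$D$ is a union of smooth hypersurfaces, locally isomorphic to a
hyperplane arrangement. It is \emph{convenient} if each $f\in\cE(M)$
extends to a regular map $\bar f\colon\oM\to\oM_f$ to the smooth
completion of $M_f$. Such compactifications exist, by resolution of
singularities. Each one gives an Orlik--Solomon model $A$ of $M$, together
with cdga maps $\Phi_f\colon A_f\to A$ from the models of the curves
\cite{Mo,Du}. We write $\Phi_f^*$ for $\Phi_f\otimes\mathrm{id}_\g$, and
$\abf\colon\pi\to\pi_\abf$ for the maximal torsion-free abelian quotient.
There are four inclusions, with unions taken over $f\in\cE(M)$:
\begin{align}
\Hom(\pi,G)&\supseteq\abf^*\Hom(\pi_\abf,G)\cup
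 \bigcup f_\sharp^*\Hom(\pi_f,G),\label{eq:hom}\\
\VV^1_1(\pi,\iota)&\supseteq\abf^*\VV^1_1(\pi_\abf,\iota)\cup
 \bigcup f_\sharp^*\Hom(\pi_f,G),\label{eq:cv}\\
\F(A,\g)&\supseteq\F^1(A,\g)\cup
 \bigcup\Phi_f^*\F(A_f,\g),\label{eq:flat}\\
\RR^1_1(A,\theta)&\supseteq\Pi(A,\theta)\cup
 \bigcup\Phi_f^*\F(A_f,\g).\label{eq:res}
\end{align}
The first and third are clear, and the other two are checked in
\S\ref{subsec:abjump}.

\subsection{The comparison theorem}

Our main purpose is to give a short proof of the following theorem of
Papadima and Suciu \cite[Thm.~1.2]{PS}.

\begin{theorem}
\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item Equality holds near $1$ in \eqref{eq:hom}.
\item Equality holds near $1$ in \eqref{eq:hom} and in \eqref{eq:cv}.
\item For some convenient compactification, equality holds in
\eqref{eq:flat}.
\item For every convenient compactification, equality holds in
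\eqref{eq:flat} and in \eqref{eq:res}.
\end{enumerate}
\end{theorem}

The germs $\Hom(\pi,G)_{(1)}$ and $\F(A,\g)_{(0)}$ are isomorphic, by
Dimca and Papadima \cite{DP}. The difficulty is that their isomorphism
does not come with any compatibility with the maps $f$. The idea of
getting around this by comparing irreducible components is due to
\cite{PS}. There it is carried out by proving that every term in the four
unions is irreducible, matching dimensions, finding all possible
containments among the terms, and treating the redundant and irredundant
cases separately in each of three implications.

Two observations make all of this unnecessary. First, the abelian part is
itself a jump locus, namely the one in degree $0$ for the adjoint
representation, so the isomorphism of \cite{DP} preserves it. Second, the
terms coming from two different curves meet only at the origin, as one
sees on a general fiber. Equality in \eqref{eq:hom} or \eqref{eq:flat}
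therefore says just this: \emph{in each dimension, $M$ has as many
non-abelian components as all the curves $M_f$ together}. These numbers are
the same for representations as for flat connections, and we never need to
know what the components are.

The proof is given in \S\ref{subsec:pfmain}. Apart from classical facts,
it quotes the model of \cite{Mo,Du}, the isomorphism of \cite{DP}, and the
rank one theorem of \cite{Ar,DP}. All three are also inputs to \cite{PS},
and they are stated in Section~\ref{sect:models}. No result of \cite{PS}
is used.

\subsection{Irreducible decompositions}

In \S\ref{subsec:pfirr} we recover the companion result
\cite[Thm.~1.3]{PS} as well.

\begin{theorem}
\label{thm:irr}
Assume the conditions of Theorem~\ref{thm:main}.
\begin{enumerate}
\item Suppose that $b_1(M_f)\ne b_1(M)$ for every $f\in\cE(M)$. Then, on
taking germs at the origin, each of \eqref{eq:hom}--\eqref{eq:res} becomes
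the decomposition of its left side into irreducible components.
\item Suppose that $b_1(M_f)=b_1(M)$ for some $f\in\cE(M)$. Then
\begin{gather*}
\Hom(\pi,G)_{(1)}=\VV^1_1(\pi,\iota)_{(1)}
 =f_\sharp^*\Hom(\pi_f,G)_{(1)},\\
\F(A,\g)_{(0)}=\RR^1_1(A,\theta)_{(0)}=\Phi_f^*\F(A_f,\g)_{(0)},
\end{gather*}
and these germs are irreducible.
\item If $f\ne g$ in $\cE(M)$, then the germs
$f_\sharp^*\Hom(\pi_f,G)_{(1)}$ and $g_\sharp^*\Hom(\pi_g,G)_{(1)}$ meet
only in $1$.
\end{enumerate}
\end{theorem}

\subsection{Removing the hypothesis}

The conditions of Theorem~\ref{thm:main} are known for several classes of
manifolds, including projective manifolds and partial configuration spaces
of curves; see \cite{MPPS,BMPP,PS15} and the list in \cite[Thm.~1.4]{PS}.
Whether they always hold is Question~8.4 of \cite{PS15}, which is left
open in \cite{PS}. We answer it in Section~\ref{sect:all}. That section is
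not needed for the two theorems above.

\begin{theorem}
\label{thm:all}
The conditions of Theorem~\ref{thm:main}, and hence the conclusions of
Theorem~\ref{thm:irr}, hold for every quasi-projective manifold $M$ with
$b_1(M)>0$.
\end{theorem}

Global classifications of rank two representations, in which orbifold
curves and Shimura varieties appear, are due to Corlette--Simpson
\cite{CS} and Loray--Pereira--Touzet \cite{LPT}. Tran \cite{Tr} has
recently described the global components of rank two jump loci of
projective manifolds. We do not use these results.

\section{Local analytic germs}
\label{sect:germs}

Fix an analytic germ $Z$ and a subgerm $T$. For a subgerm $W\subseteq Z$,
let $n_k(W)$ be the number of $k$-dimensional irreducible components of
$W$ that are not contained in $T$. This number depends only on the
isomorphism type of the pair $(W,W\cap T)$. The next lemma takes the place
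of \cite[Lem.~2.1]{PS}, and makes no irreducibility assumption.

\begin{lemma}
\label{lem:count}
Let $Z_1,\dots,Z_m\subseteq Z$ be subgerms with $Z_i\cap Z_j\subseteq T$
for $i\ne j$. Then $Z=T\cup\bigcup Z_i$ if and only if
$n_k(Z)=\sum_i n_k(Z_i)$ for all $k$.
\end{lemma}

\begin{proof}
Put $Z'=T\cup\bigcup Z_i$. A component of $Z_i$ that does not lie in $T$
lies in no other $Z_j$, so $n_k(Z')=\sum_i n_k(Z_i)$. This proves one
implication. If $Z'\ne Z$, let $k$ be the largest dimension of a component
of $Z$ not contained in $Z'$. The components of $Z$ of larger dimension lie
in $Z'$, so every $k$-dimensional component of $Z'$ is a component of $Z$.
As $Z$ has a further one, not contained in $T$, we get $n_k(Z')<n_k(Z)$.
\end{proof}

\section{Orlik--Solomon models and admissible maps}
\label{sect:models}

\subsection{The model}
\label{subsec:os}

Fix a convenient compactification, and let $D_i$ be the irreducible
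components of $D$. We recall from \cite[Thm.~1.2 and \S2]{Du} what we need
about $A$. It is a finite-dimensional cdga with $A^0=\C$, and it is a
\emph{model} of $M$: a zig-zag of quasi-isomorphisms joins it to the
Sullivan algebra of $M$. It has a second grading, by weights, which is
respected by the product, by $d$, and by the maps $\Phi_f$. In degree one,
\[
A^1=H^1(\oM)\oplus\bigoplus_i\C\cdot D_i,
\]
with summands of weights $1$ and $2$. On them, $\Phi_f$ is the pull-back of
classes and of divisors by $\bar f$. For the curves, $A_f^2=H^2(\oM_f)$,
on which $\Phi_f=\bar f^*$, and $A_f^{>2}=0$. If $M_f$ is compact, then
$A_f$ is its cohomology algebra, with $d=0$.

Since $\bar f$ is a surjection of projective manifolds, $\Phi_f$ is
injective. We regard $A_f$ as a sub-cdga of $A$, so that
\[
\Phi_f^*\F(A_f,\g)=\F(A,\g)\cap(A_f^1\otimes\g).
\]
There is a natural identification of $H:=H^1(A)$ with
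$H^1(M)=\Hom(\pi,\C)$. Under it, $H_f:=H^1(A_f)$ consists of the
homomorphisms that factor through $f_\sharp$.

\subsection{Two quoted theorems}

\begin{theorem}[{\cite[Thm.~B(1)]{DP}}]
\label{thm:dp}
Let $N$ be a connected space with the homotopy type of a finite complex,
and let $B$ be a finite-dimensional model of $N$ with $B^0=\C$. For each
rational representation $\iota$ of $G$, with derivative $\theta$, and for
$i=0,1$, there is an isomorphism of pairs of germs
\[
\bigl(\Hom(\pi_1N,G),\VV^i_1(\pi_1N,\iota)\bigr)_{(1)}\cong
\bigl(\F(B,\g),\RR^i_1(B,\theta)\bigr)_{(0)}.
\]
\end{theorem}

We use this only for $i=0$ and $\iota=\Ad$. The next statement is
Arapura's theorem \cite{Ar}, together with its infinitesimal form
\cite[Thm.~C]{DP}; see also \cite[Thm.~2.1]{BMPP}.

\begin{theorem}
\label{thm:rk1}
Near $1$, the variety $\VV^1_1(\pi)$ is the union of $\{1\}$ and the
subtori $f_\sharp^*\Hom(\pi_f,\C^\times)=\exp(H_f)$, for $f\in\cE(M)$.
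Moreover, $\RR^1_1(A)=\{0\}\cup\bigcup_{f\in\cE(M)}H_f$.
\end{theorem}

\subsection{Transversality}

We use the classical fact that a dominant morphism of connected smooth
varieties induces a map on fundamental groups whose image has finite index
\cite[Lem.~1.5]{No}. In particular, such a morphism is injective on $H^1$.
We also use that $1$ is an isolated point of $\Hom(Q,G)$ when $Q$ is
finite. By Stein factorization, all fibers of the maps $\bar f$ are
connected.

The following lemma is known in rank one \cite[Thm.~4.2]{DPS}. Compare
also \cite[Thm.~1.1]{PS}, where it is obtained in part, by other means.

\begin{lemma}
\label{lem:trans}
If $f\ne g$ in $\cE(M)$, then
\[
f_\sharp^*\Hom(\pi_f,G)_{(1)}\cap g_\sharp^*\Hom(\pi_g,G)_{(1)}=\{1\}
\quad\text{and}\quad A_f^1\cap A_g^1=0.
\]
\end{lemma}

\begin{proof}
There is a smooth fiber $\oF$ of $\bar f$, over a point of $M_f$, on which
$\bar g$ is not constant. Otherwise $\bar g=h\circ\bar f$ for some
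morphism $h$. As $\bar g$ has connected fibers, $h$ would be an
isomorphism, with $h(M_f)=M_g$, contradicting $f\ne g$.

The map $g\colon\oF\cap M\to M_g$ is dominant, so
$g_\sharp(\ker f_\sharp)$ has finite index in $\pi_g$. A representation
that factors through both $f_\sharp$ and $g_\sharp$ thus factors through
the finite group $\pi/(\ker f_\sharp\cdot\ker g_\sharp)$. This gives the
first equality.

The second may be checked in each weight. In weight $1$, restriction to
$\oF$ kills $\bar f^*H^1(\oM_f)$ and is injective on $\bar g^*H^1(\oM_g)$.
In weight $2$, the support of a divisor in $A_f^1$ misses $\oF$. The
support of a non-zero divisor in $A_g^1$ contains a whole fiber of
$\bar g$, and so meets $\oF$.
\end{proof}

\section{The abelian part}
\label{sect:ab}

\subsection{The abelian part as a jump locus}

The centralizer of a non-zero $x\in\g$ in the algebra of $2\times2$
matrices is $\C1+\C x$. Hence commuting elements of $\g$ are proportional,
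and for $\tau\in A\otimes\g$ and $x\ne0$ we have
\begin{equation}
\label{eq:cent}
[\tau,x]=0\iff\tau\in A\otimes x.
\end{equation}
For $a\in H$ and $x\in\g$, let $\exp(a\otimes x)$ be the representation
$\sigma\mapsto e^{a(\sigma)x}$ of $\pi$.

\begin{lemma}
\label{lem:ab}
We have $\F^1(A,\g)=\RR^0_1(A,\ad)$, and $\exp$ is an isomorphism from
$\F^1(A,\g)_{(0)}$ onto
\[
\abf^*\Hom(\pi_\abf,G)_{(1)}=\VV^0_1(\pi,\Ad)_{(1)}.
\]
\end{lemma}

\begin{proof}
By definition, $\omega\in\RR^0_1(A,\ad)$ means that $\omega$ is flat and
$[\omega,x]=0$ for some $x\ne0$. By \eqref{eq:cent}, this says that
$\omega=a\otimes x$ with $da=0$.

A basis of $\pi_\abf\cong\Z^b$ identifies $\F^1(A,\g)$ with the commuting
tuples in $\g^b$, and $\Hom(\pi_\abf,G)$ with the commuting tuples in
$G^b$. Near the origin, the exponential map matches the two sets.

Finally, $\exp(a\otimes x)$ fixes $x$, so it lies in $\VV^0_1(\pi,\Ad)$.
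Conversely, if $\rho$ fixes some $x\ne0$, then its image lies in
$\C1+\C x$ and is abelian. If $\rho$ is also close to $1$, then it kills
the finite torsion subgroup of $H_1(\pi,\Z)$, and so factors through
$\pi_\abf$.
\end{proof}

\subsection{Cohomology along the abelian part}
\label{subsec:abjump}

The infinitesimal half of the next lemma goes back to
\cite[Thm.~1.2]{MPPS} and \cite[Prop.~4.1]{BMPP}. The same argument works
for representations.

\begin{lemma}
\label{lem:jump}
Let $\omega=a\otimes x$ with $0\ne a\in H$ and $x\in\g$, and let
$\rho=\exp\omega$.
\begin{enumerate}
\item If $\det\theta(x)=0$, then $\omega\in\RR^1_1(A,\theta)$ and
$\rho\in\abf^*\VV^1_1(\pi_\abf,\iota)$.
\item Let $\det\theta(x)\ne0$. If $\omega\in\RR^1_1(A,\theta)$, or if
$\omega$ is close to $0$ and $\rho\in\VV^1_1(\pi,\iota)$, then $a\in H_f$
for some $f\in\cE(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
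(1) Choose $v\in V\setminus\im\theta(x)$. Then $a\otimes v$ is a
$d_\omega$-cocycle, and
$\sigma\mapsto\int_0^{a(\sigma)}e^{s\theta(x)}v\,ds$ is a cocycle of
$\pi_\abf$ with values in $V_{\iota\rho}$. Modulo $\im\theta(x)$, both
reduce to $a\otimes v\ne0$, while all coboundaries reduce to zero.

(2) A complete flag preserved by $\theta(x)$ filters the complex
$(A\otimes V,d_\omega)$ and the module $V_{\iota\rho}$. The successive
quotients are the complexes $(A,d_{\lambda a})$ and the characters
$e^{\lambda a}$, where $\lambda$ runs through the eigenvalues of
$\theta(x)$. So, for some $\lambda$, we have $\lambda a\in\RR^1_1(A)$ in
the first case, and $e^{\lambda a}\in\VV^1_1(\pi)$ in the second. The class
$\lambda a$ is non-zero, and it tends to $0$ with $\omega$. Now apply
Theorem~\ref{thm:rk1}.
\end{proof}

We can now check the inclusions \eqref{eq:cv} and \eqref{eq:res}. Part (1)
gives $\Pi(A,\theta)\subseteq\RR^1_1(A,\theta)$. The twisted cohomology of
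$M_f$, or of $A_f$, lies in degrees at most $2$ and has Euler
characteristic $\chi(M_f)\dim V<0$, so it is non-zero in degree~$1$.
Lastly, the surjections $f_\sharp$ and $\abf$ induce injections on twisted
$H^1$, and so does the inclusion $A_f\subseteq A$, because $A_f^0=A^0$.

\section{Proofs of the comparison and decomposition theorems}
\label{sect:proofs}

Write \eqref{eq:hom} and \eqref{eq:flat}, at the level of germs at the
origin, as
\[
X\supseteq X_\ab\cup\bigcup X_f
\qquad\text{and}\qquad
Y\supseteq Y_\ab\cup\bigcup Y_f.
\]

\subsection{Comparing the two sides}
\label{subsec:pfmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any convenient compactification. We show that equality near $1$ in
\eqref{eq:hom} is equivalent to equality in \eqref{eq:flat}, and that these
two imply the corresponding equalities in \eqref{eq:cv} and
\eqref{eq:res}. This proves the theorem.

By Lemma~\ref{lem:ab}, $X_\ab$ and $Y_\ab$ are the jump loci in degree $0$
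for the adjoint representation. The closed embeddings $f_\sharp^*$ and
$\Phi_f^*$ do not change twisted $H^0$. Thus Theorem~\ref{thm:dp}, applied
to $M$ and to each $M_f$, gives isomorphisms of pairs
\begin{equation}
\label{eq:pairs}
(X,X_\ab)\cong(Y,Y_\ab),\qquad
(X_f,X_f\cap X_\ab)\cong(Y_f,Y_f\cap Y_\ab).
\end{equation}
We need no compatibility among them. Counting components outside $X_\ab$
and $Y_\ab$, we get $n_k(X)=n_k(Y)$ and $n_k(X_f)=n_k(Y_f)$ for all $k$.
By Lemma~\ref{lem:trans}, we may apply Lemma~\ref{lem:count} on both sides,
and so
\[
X=X_\ab\cup\bigcup X_f\iff Y=Y_\ab\cup\bigcup Y_f.
\]
As in \cite{DP}, the weights make the last equality global. The action
$t\cdot(\omega_1+\omega_2)=t\omega_1+t^2\omega_2$ of $\C^\times$, where
$\omega_j$ has weight $j$, preserves every term of \eqref{eq:flat} and
contracts $A^1\otimes\g$ to $0$. So equality near $0$ in \eqref{eq:flat} is
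the same as equality.

Assume now that these equalities hold. Let $\omega\in\RR^1_1(A,\theta)$ lie
in no $\Phi_f^*\F(A_f,\g)$. Then $\omega=a\otimes x$, where we may take
$a\ne0$, and $a$ lies in no $H_f$. By Lemma~\ref{lem:jump}(2),
$\det\theta(x)=0$, that is, $\omega\in\Pi(A,\theta)$. Likewise, let
$\rho\in\VV^1_1(\pi,\iota)$ be close to $1$ and factor through no
$f_\sharp$. By Lemma~\ref{lem:ab}, $\rho=\exp(a\otimes x)$ with
$a\otimes x$ close to $0$, where $a\ne0$ and $a$ lies in no $H_f$. Again
$\det\theta(x)=0$, so $\rho\in\abf^*\VV^1_1(\pi_\abf,\iota)$ by
Lemma~\ref{lem:jump}(1).
\end{proof}

\subsection{Identifying the components}
\label{subsec:pfirr}

The irreducibility statements below are those of
\cite[Lemmas 3.3, 3.9, 7.3]{MPPS}; we include short proofs. Note first that
an irreducible closed cone $W$ has an irreducible germ at its vertex.
Indeed, the smooth locus of $W$ is connected, and by radial stretching it
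is homeomorphic to its intersection with any open ball about $0$. Note
also that the bracket $\bigwedge^2\g\to\g$ is injective. So, for
$\omega\in A^1\otimes\g$,
\begin{equation}
\label{eq:iso}
[\omega,\omega]=0\iff
\text{any two coefficients of $\omega$ have product zero}.
\end{equation}
Here the \emph{coefficients} of $\omega$ are the elements $\ell(\omega)\in
A^1$, for $\ell\in\g^*$.

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Part (3) is Lemma~\ref{lem:trans}. For the other parts, we first show that
each term on the right of \eqref{eq:hom}--\eqref{eq:res} has an
irreducible germ.

The cones $\F^1(A,\g)$ and $\Pi(A,\theta)$ are images of $H\times\g$ and
$H\times\{\det\theta=0\}$. An element $x\in\g$ is conjugate under $G$ to an
upper triangular matrix with diagonal $(\mu,-\mu)$. The eigenvalues of
$\theta(x)$ are then $k_j\mu$, where the $k_j$ are the weights of $V$.
Hence $\{\det\theta=0\}$ is either $\g$ or the set of nilpotent elements,
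which is a quadric cone or a line. So both cones are irreducible. The map
$\exp$ identifies their germs with $X_\ab$ and
$\abf^*\VV^1_1(\pi_\abf,\iota)_{(1)}$. For the latter, use
Lemma~\ref{lem:jump}(1), the filtration from the proof of
Lemma~\ref{lem:jump}(2), and the fact that a non-trivial character of
$\Z^b$ has no cohomology.

Next, $X_f\cong Y_f$ by \eqref{eq:pairs}. If $M_f$ is not compact, then
$\pi_f$ is free and $X_f$ is smooth. If $M_f$ is compact, then by
\eqref{eq:iso} the cone $\F(A_f,\g)$ consists of the tensors whose
coefficients form an isotropic subspace of the symplectic space $H_f$. It
is therefore the image of $\Sp(H_f)\times(L\otimes\g)$, for a fixed
Lagrangian $L$, and is irreducible.

It remains to find the containments among the terms. The group $\pi_f$
maps onto a free group of rank two, so $X_f\not\subseteq X_\ab$, and then
$Y_f\not\subseteq Y_\ab$ by \eqref{eq:pairs}. In view of
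Lemma~\ref{lem:trans}, no term coming from a curve lies in another term.
If $a\in H\setminus H_f$ and $x\ne0$ is nilpotent, then for all $t\ne0$
the connection $ta\otimes x$ lies in $\Pi(A,\theta)$ but not in
$A_f^1\otimes\g$, and its exponential does not factor through $f_\sharp$.
So, when $H_f\ne H$, the first term of each union does not lie in the term
indexed by $f$. This proves (1). When $H_f=H$, we have
$Y_\ab\subseteq Y_f$ and $X_\ab\subseteq X_f$, while $\cE(M)=\{f\}$ by
Lemma~\ref{lem:trans}. This proves (2).
\end{proof}

\section{Arbitrary quasi-projective manifolds}
\label{sect:all}

We now prove Theorem~\ref{thm:all}. The plan is to split a flat connection
by Hodge type, to obtain a curve from one piece by
Theorem~\ref{thm:rk1}, and to show that the other pieces come from the
same curve.

We need a little more of the structure of $A$, again from
\cite[Thm.~1.2]{Du}. The algebra $H^*(\oM)$ is a subalgebra of $A$ on which
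$d=0$. The parts of $A^2$ of weights $2$ and $3$ are $H^2(\oM)$ and
$\bigoplus_iH^1(D_i)$. Up to signs, which play no role, $d$ sends a divisor
to its class in $H^{1,1}(\oM)$, and $\eta\cdot D_i=\eta|_{D_i}$ for
$\eta\in H^1(\oM)$.

\subsection{Two classical facts about fibrations}

For $f\in\cE(M)$, put $U_f=\bar f^*H^1(\oM_f)$, the part of $A_f^1$ of
weight $1$. Let $\phi_f\in H^2(\oM)$ be the class of a fiber of $\bar f$.
The second part of the next lemma is a form of Zariski's lemma.

\begin{lemma}
\label{lem:fib}
\begin{enumerate}
\item If $b\in H^1(\oM)$ has type $(1,0)$ or $(0,1)$ and $\phi_fb=0$, then
$b\in U_f$.
\item Let $c$ be a divisor with complex coefficients, supported in fibers
of $\bar f$, whose class lies in $\C\phi_f$. Then $c$ is a linear
combination of fibers $\bar f^*(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n=\dim M$ is $1$, then $\bar f$ is an isomorphism and both claims are
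clear. Let $n\ge2$, and let $\kappa$ be a K\"ahler form on $\oM$.

(1) After conjugating, we may assume that $b$ is a holomorphic form. For
each smooth fiber $\oF$ we have
$\int_{\oF}b\,\bar b\,\kappa^{n-2}
=\int_{\oM}\phi_f\,b\,\bar b\,\kappa^{n-2}=0$, so $b|_{\oF}=0$. As the
fibers are compact and connected, $b=\bar f^*b'$ over the regular values,
for a holomorphic form $b'$. This form extends across each critical value,
because its pull-back to a disk in $\oM$ that maps finitely onto a
neighborhood of that value is holomorphic.

(2) We may assume that $c$ is real. Fix a fiber, and subtract a multiple of
it from $c$ so that the coefficients along its components are non-negative
and one of them is zero. If they are not all zero, then by connectedness a
component $E$ with coefficient zero meets one with positive coefficient.
Then $c\cdot E\cdot\kappa^{n-2}>0$, which contradicts $\phi_f\cdot E=0$.
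\end{proof}

\subsection{Factoring a flat connection}

The \emph{rank} of a tensor in $A^1\otimes\g$ is the dimension of its space
of coefficients. A flat connection of rank at most one lies in
$\F^1(A,\g)$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Theorem~\ref{thm:main}, it is enough to show that a flat connection
$\omega$ of rank at least two lies in $A_f^1\otimes\g$ for some
$f\in\cE(M)$. We may assume that $\g=\sltwo$.

\smallskip
\emph{Step 1: closed connections.} Suppose that $d\omega=0$. We argue as
in \cite[Prop.~5.3]{MPPS}. By \eqref{eq:iso}, each non-zero coefficient $a$
of $\omega$ annihilates a coefficient outside $\C a$, and so
$a\in\RR^1_1(A)$. By Theorem~\ref{thm:rk1}, the space of coefficients lies
in a finite union of subspaces $H_f$, hence in one of them.

\smallskip
\emph{Step 2: finding the curve.} From now on $d\omega\ne0$. Write
$\omega=\alpha+\beta+\gamma$, where $\alpha$ and $\beta$ are the two Hodge
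components of the part of weight $1$, in either order, and
$\gamma=\sum_iD_i\otimes x_i$. Splitting the flatness equation by weight
and Hodge type gives
\begin{equation}
\label{eq:split}
[\alpha,\alpha]=[\beta,\beta]=0,\qquad
[\alpha,\gamma]=[\beta,\gamma]=0,\qquad
d\gamma+[\alpha,\beta]=0.
\end{equation}
In particular, $[\alpha,\beta]=-d\omega\ne0$. After interchanging $\alpha$
and $\beta$ if necessary, we are in one of two cases:
\begin{itemize}
\item[(a)] $\alpha$ has rank at least two;
\item[(b)] $\alpha=a\otimes x$ and $\beta=b\otimes y$, with
$[x,y]\notin\C x$.
\end{itemize}
Indeed, if both have rank one, then $[x,y]$ is non-zero and cannot lie on
both of the distinct lines $\C x$ and $\C y$.

We claim that $\alpha\in U_f\otimes\g$ for some $f$. In case (a), apply
Step~1 to the closed flat connection $\alpha$. In case (b), choose
$\ell\in\g^*$ with $\ell(x)=0$ and $\ell([x,y])=1$, and put
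$c=\ell(\gamma)$. By \eqref{eq:cent}, the equation $[\alpha,\gamma]=0$
gives $a\gamma\in A^2\otimes x$, and hence $ac=0$. The last equation in
\eqref{eq:split} gives $dc+ab=0$. Thus $d_a(b+c)=0$, while
$b+c\notin\C a$. So $a\in\RR^1_1(A)$, and Theorem~\ref{thm:rk1} proves the
claim.

\smallskip
\emph{Step 3: $\beta$ comes from the same curve.} Call $D_i$
\emph{horizontal} if $\bar f(D_i)=\oM_f$. Restriction to $D_i$ is injective
on $U_f$ if $D_i$ is horizontal, and is zero on $U_f$ otherwise. The
equation $[\alpha,\gamma]=0$ says that $[\alpha|_{D_i},x_i]=0$ for all $i$.
Hence, for horizontal $D_i$, the element $x_i$ lies in
\[
\z=\{z\in\g\mid[\alpha,z]=0\}.
\]
By \eqref{eq:cent}, $\z=0$ in case (a) and $\z=\C x$ in case (b). It
follows that $\eta\gamma\in A^2\otimes\z$ for every $\eta\in U_f$. Applying
$d$ and using \eqref{eq:split}, we get $[\eta\alpha,\beta]\in
A^3\otimes\z$.

Now $\eta\alpha=\phi_f\otimes y_\eta$ for some $y_\eta\in\g$, so
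\[
[y_\eta,\phi_f\beta]\in A^3\otimes\z\qquad\text{for all }\eta\in U_f.
\]
By Poincar\'e duality on $\oM_f$, the elements $y_\eta$ fill out the
smallest subspace $P\subseteq\g$ with $\alpha\in U_f\otimes P$. In case
(a), then, $\phi_f\beta$ commutes with two independent elements of $\g$,
and so vanishes by \eqref{eq:cent}. In case (b), we get
$\phi_fb\otimes[x,y]\in A^3\otimes x$, and again $\phi_f\beta=0$. By
Lemma~\ref{lem:fib}(1), $\beta\in U_f\otimes\g$.

\smallskip
\emph{Step 4: so does $\gamma$.} For horizontal $D_i$, we now have
$[\beta,x_i]=0$ as well as $[\alpha,x_i]=0$. Since $[\alpha,\beta]\ne0$,
this forces $x_i=0$, by \eqref{eq:cent}. Thus each coefficient $c$ of
$\gamma$ is supported in fibers of $\bar f$. Its class lies in $\C\phi_f$,
because $d\gamma=-[\alpha,\beta]$. By Lemma~\ref{lem:fib}(2), $c$ is a
combination of fibers $\bar f^*(p)$. A fiber that occurs is contained in
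$D$, so $p\notin f(M)=M_f$. Hence $c\in A_f^1$, and therefore
$\omega\in A_f^1\otimes\g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D.~Arapura, \emph{Geometry of cohomology support loci for
local systems.~I}, J. Algebraic Geom. \textbf{6} (1997), 563--597.

\bibitem{BMPP} B.~Berceanu, D.~A.~M\u{a}cinic, \c{S}.~Papadima,
C.~R.~Popescu, \emph{On the geometry and topology of partial configuration
spaces of Riemann surfaces}, Algebr. Geom. Topol. \textbf{17} (2017),
1163--1188; arXiv:1504.04733.

\bibitem{CS} K.~Corlette, C.~Simpson, \emph{On the classification of
rank-two representations of quasiprojective fundamental groups}, Compos.
Math. \textbf{144} (2008), 1271--1331.

\bibitem{DP} A.~Dimca, \c{S}.~Papadima, \emph{Non-abelian cohomology jump
loci from an analytic viewpoint}, Commun. Contemp. Math. \textbf{16}
(2014), 1350025; arXiv:1206.3773.

\bibitem{DPS} A.~Dimca, \c{S}.~Papadima, A.~I.~Suciu, \emph{Alexander
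polynomials: essential variables and multiplicities}, Int. Math. Res. Not.
(2008), Art. ID rnm119.

\bibitem{Du} C.~Dupont, \emph{The Orlik--Solomon model for hypersurface
arrangements}, Ann. Inst. Fourier \textbf{65} (2015), 2507--2545;
arXiv:1302.2103.

\bibitem{LPT} F.~Loray, J.~V.~Pereira, F.~Touzet, \emph{Representations of
quasi-projective groups, flat connections and transversely projective
foliations}, J. \'Ec. polytech. Math. \textbf{3} (2016), 263--308.

\bibitem{MPPS} D.~A.~M\u{a}cinic, \c{S}.~Papadima, C.~R.~Popescu,
A.~I.~Suciu, \emph{Flat connections and resonance varieties: from rank one
to higher ranks}, Trans. Amer. Math. Soc. \textbf{369} (2017), 1309--1343;
arXiv:1312.1439.

\bibitem{Mo} J.~W.~Morgan, \emph{The algebraic topology of smooth algebraic
varieties}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{48} (1978),
137--204.

\bibitem{No} M.~V.~Nori, \emph{Zariski's conjecture and related problems},
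Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem{PS15} \c{S}.~Papadima, A.~I.~Suciu, \emph{The topology of compact
Lie group actions through the lens of finite models}, Int. Math. Res. Not.
(2019), 6390--6436; arXiv:1511.08948.

\bibitem{PS} \c{S}.~Papadima, A.~I.~Suciu, \emph{Rank two topological and
infinitesimal embedded jump loci of quasi-projective manifolds}, J. Inst.
Math. Jussieu \textbf{19} (2020), 451--485; arXiv:1702.05661.

\bibitem{Tr} Q.~A.~Tran, \emph{Rank two cohomology jump loci on projective
varieties}, preprint (2026), arXiv:2610.36251.

\end{thebibliography}

\end{document}
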